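\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ecl}{\mathfrak{E}}
\newcommand{\Scl}{\mathfrak{S}}
\newcommand{\Tcl}{\mathfrak{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{trail}

\begin{document}

\title{Nil-Rigidity of Free Groups and Groups of Subexponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
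An endomorphism of a pointed dynamical system is asymptotically nilpotent if all its orbits converge to the base point. Salo and T\"orm\"a proved that such an endomorphism is nilpotent if the action is expansive and $0$-gluing, homoclinic points are dense, and the acting group belongs to a certain class of locally residually finite elementary amenable groups. We prove the same for free groups, which answers one of their questions, and for all groups of subexponential growth. More generally, we prove it for every residually finite group built from these by extensions and directed unions. This covers surface groups, braid groups, virtually special groups and all residually finite elementary amenable groups. We also show that asymptotically nilpotent cellular automata on vertex-transitive graphs of subexponential growth are nilpotent. The case of an arbitrary group remains open.
\end{abstract}

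\section{Introduction}

\subsection{Nilpotency and Nil-rigidity}

Let $G$ be a discrete group and $\Sigma \ni 0$ a finite alphabet. A cellular automaton is a continuous map $f : \Sigma^G \to \Sigma^G$ that commutes with translations. It is \emph{nilpotent} if one of its iterates sends everything to $0^G$. It is \emph{asymptotically nilpotent} if, in each orbit, each cell is nonzero only finitely often. Guillon and Richard \cite{GuRi08} proved that the two notions agree on $\Z$, and Salo \cite{Sa12} proved it on $\Z^d$. We know of no group on which they differ.

Salo and T\"orm\"a \cite{SaTo18} moved the problem to expansive actions with a fixed point $0$ that are \emph{$0$-gluing} and have dense homoclinic points. Over a countable group, every subshift of finite type in which finitely supported configurations are dense is such an action. We call $G$ \emph{nil-rigid} if all asymptotically nilpotent endomorphisms of all such $G$-actions are nilpotent; in \cite{SaTo18} this is called nil-rigidity on $\mathfrak{C}_4$. Their main theorem says that $G$ is nil-rigid if each of its finitely generated subgroups is residually finite and has a finite subnormal series with locally virtually abelian factors.

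These groups are all elementary amenable. The case of the free group $F_2$ is Question~11.4 of \cite{SaTo18}, and it is raised again, for full shifts, in Theyssier's tutorial \cite{Th22}. The closest result is due to Salo \cite{Sa19}. He treated cellular automata on a regular tree that commute with \emph{all} automorphisms of the tree, and asked whether a simply transitive group of automorphisms can suffice.

\subsection{Our Results}

Let $\Scl$ be the class of finitely generated groups of subexponential growth, finite groups included. Let $\Ecl$ be the smallest class of groups that contains $\Scl$ and the finitely generated free groups, and is closed under isomorphisms, subgroups, extensions and directed unions. A group is \emph{residually $\Scl$} if each nontrivial element survives in a quotient that belongs to $\Scl$. Residually finite groups and the groups in $\Scl$ have this property. Our main result is Theorem~\ref{thm:main}.

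\begin{introtheorem}
Let $G \in \Ecl$ be a group whose finitely generated subgroups are residually $\Scl$. Let $f$ be an asymptotically nilpotent endomorphism of an expansive $0$-gluing pointed system $(G,X,0)$. Then there exists $n \in \N$ such that $f^n(x) = 0$ for every homoclinic point $x$. In particular, $G$ is nil-rigid.
\end{introtheorem}

This contains the main theorem of \cite{SaTo18}, and it applies to many groups that are not elementary amenable.

\begin{introcorollary}
The following groups are nil-rigid: virtually free groups, groups of subexponential growth, residually finite elementary amenable groups, surface groups, braid groups, right-angled Artin groups, Coxeter groups, and fundamental groups of closed hyperbolic $3$-manifolds.
\end{introcorollary}

A simply transitive automorphism group of a regular tree of finite degree is virtually free, so the question of \cite{Sa19} has a positive answer for every such group.

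Vertex-transitive graphs of polynomial growth are another case left open in \cite{SaTo18}. Theorem~\ref{thm:graphs} settles it.

\begin{introtheorem}
Let $G$ act transitively by automorphisms on a connected locally finite graph $\Gamma$ of subexponential growth. Every continuous $G$-equivariant asymptotically nilpotent map $\Sigma^\Gamma \to \Sigma^\Gamma$ is nilpotent.
\end{introtheorem}

We do not prove that all groups are nil-rigid. The questions of \cite{SaTo18} on all solvable groups and on all residually finite groups also remain open.

\subsection{Outline of Methods}

Two ideas come from Guillon and Richard \cite{GuRi08,GuRi10}. First, the Baire category theorem gives a finite pattern, which we call a \emph{mine}, that forces a given finite set of cells to be zero from some fixed time on. Second, a contradiction follows if mortal points can reach the origin from arbitrarily far away, because such points can be nested. On $\Z$, two mines trap a signal and make it mortal. On other groups one needs a wall of mines. The difficulty is that a mine may be much larger than the set it blocks, so mines cannot be packed without gaps.

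For free groups, we pass to a Schreier graph that is a chain of finite graphs joined by single edges, chosen so that the signal escapes along the chain. One mine then blocks each exit. The construction is a surgery on finite graphs in the style of Stallings \cite{St83}.

For subexponential growth we allow gaps, and show that no signal can find its way through them. Each cell is nonzero at a vanishing proportion of times. We deduce that the recent past of a nonzero cell covers a large connected set whose shape can be described with very few bits per element. The Lov\'asz local lemma then gives one arrangement of mines that meets all these shapes. This use of the local lemma against a small family of patterns goes back to Rumyantsev and Ushakov \cite{RuUs06}; see \cite{AuBaTh19} for groups. The argument needs no periodic points.

For extensions we follow the plan of \cite{Sa12,SaTo18}: make a point periodic along the kernel, bound its spread in the quotient, and continue inside the kernel. In place of the tiered systems of \cite{SaTo18} we use \emph{plantings}, which are equivariant images of hard-core subshifts. They pass easily to finitely generated subgroups, so the induction is not limited to series of finite length.

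\section{Preliminaries}

\subsection{Expansive Systems}

A \emph{pointed dynamical system} $(G,X,0)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,d)$, with a fixed point $0$. Write $d_g(x,y) = d(g^{-1}x, g^{-1}y)$. The action is \emph{expansive} if there is $\Delta > 0$ such that $\sup_g d_g(x,y) \leq \Delta$ implies $x = y$. A point $x$ is \emph{homoclinic} if for each $\epsilon > 0$ we have $d_g(x,0) < \epsilon$ for all but finitely many $g$.

An \emph{endomorphism} is a continuous equivariant map $f : X \to X$ fixing $0$. It is \emph{asymptotically nilpotent} if $f^t x \to 0$ for all $x$, and \emph{nilpotent} if $f^t(X) = \{0\}$ for some $t$. A point $x$ is \emph{mortal} if $f^t x = 0$ for some $t$. The next definition is that of \cite{SaTo18}, with $g$ replaced by $g^{-1}$.

\begin{definition}
The action is \emph{$0$-gluing} if for each $\epsilon > 0$ there are $\eta > 0$ and a finite $E_0 \subseteq G$ with the following property. Let $(A_i)$ be a partition of $G$, and let $x_i \in X$ satisfy $d_g(x_i,0) < \eta$ whenever $g \in A_i$ and $gE_0 \not\subseteq A_i$. Then some $y \in X$ satisfies $d_g(y,x_i) < \epsilon$ for all $i$ and $g \in A_i$.
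\end{definition}

From now on, a \emph{system} is an expansive $0$-gluing pointed dynamical system together with an asymptotically nilpotent endomorphism $f$. Homoclinic points need not be dense.

Fix a system. Put $\delta = \Delta/4$, and take $\eta$ and $E_0$ for $\epsilon = \delta$. By compactness and expansivity, $d(x,y)$ is as small as we like if $d_g(x,y) \leq \Delta$ on a large enough finite set of $g$. Hence there is a finite symmetric set $E \supseteq E_0 \cup \{1\}$ such that
\begin{equation}\label{eq:local}
\max_{h \in gE} d_h(x,y) \leq 4\delta \quad\Longrightarrow\quad d_g(x,y) < \min(\delta,\eta) \ \text{ and } \ d_g(fx,fy) < \delta .
\end{equation}
We measure distances in $G$ in the graph that joins $g$ to the elements of $gE$; they may be infinite. The $r$-neighborhood of $A \subseteq G$ is $A^{+r} = AE^r$.

Write $x \sim_g y$ if $d_g(x,y) \leq \delta$, and define
\[ \supp x = \{ g \in G \mid x \not\sim_g 0 \}, \qquad \tr(x) = \bigcup_{t \geq 0} \supp f^t x . \]
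Only $0$ has empty support, homoclinic points have finite support, and $\supp gx = g \supp x$. The condition $g \in \supp x$ is open in $x$. Each $g$ lies in $\supp f^t x$ for only finitely many $t$. From \eqref{eq:local} we get $\supp fx \subseteq (\supp x)^{+1}$, and also
\begin{equation}\label{eq:transfer}
g \in \supp x \ \text{ and } \ x \sim y \text{ on } gE \quad\Longrightarrow\quad gE \cap \supp y \neq \emptyset .
\end{equation}

For a subgroup $L \leq G$, a set is \emph{$L$-bounded} if it lies in finitely many cosets $Lg$. Neighborhoods $A^{+r}$ of $L$-bounded sets are $L$-bounded.

\begin{lemma}\label{lem:bounded}
If $x$ is fixed by $L$ and $\tr(x)$ is $L$-bounded, then $x$ is mortal.
\end{lemma}

\begin{proof}
For large $t$, the $L$-invariant set $\supp f^t x$ misses a representative of each of the finitely many cosets, so it is empty.
\end{proof}

\begin{lemma}\label{lem:rare}
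For each finite $A \subseteq G$ and $\theta > 0$ there is $T \geq 1$ such that, for all $x \in X$, the set $\supp f^t x$ meets $A$ for at most $\theta T$ integers $t \in [0,T)$.
\end{lemma}

\begin{proof}
The set $C = \{x \mid d_g(x,0) \geq \delta \text{ for some } g \in A\}$ is closed and does not contain $0$. If the lemma fails, empirical measures of longer and longer orbit segments accumulate on an $f$-invariant probability measure $\mu$ with $\mu(C) \geq \theta$. But $\mu(C) = \mu(f^{-t}C) \to 0$ by dominated convergence.
\end{proof}

\subsection{Gluing}

Let $A_i \subseteq G$ be disjoint sets. Suppose that $\supp x_i$ misses $gE$ whenever $g \in A_i$ and $gE \not\subseteq A_i$. By \eqref{eq:local} and $0$-gluing, there is a point $y$ with $y \sim x_i$ on each $A_i$ and $y \sim 0$ elsewhere. It is unique by expansivity. We call it the \emph{patch} of the pairs $(A_i,x_i)$.

A family $(x_i)$ is \emph{separated} if its supports have pairwise distance at least $5$. Its \emph{sum} $\sum_i x_i$ is then the patch with $A_i = (\supp x_i)^{+2}$.

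\begin{lemma}\label{lem:sum}
If $(x_i)$ and $(fx_i)$ are separated, then $f(\sum_i x_i) = \sum_i f x_i$.
\end{lemma}

\begin{proof}
Let $y = \sum_i x_i$. We first note that $y \sim_g x_i$ whenever $gE$ misses $\supp x_j$ for all $j \neq i$. Indeed, for $h \in gE$ we have $y \sim_h x_i$, or $y \sim_h 0 \sim_h x_i$, or $y \sim_h x_j \sim_h 0 \sim_h x_i$ for some $j \neq i$, so \eqref{eq:local} applies.

Given $g$, choose $i$ such that $g \notin (\supp x_j)^{+2}$ for all $j \neq i$. Then $y \sim x_i$ on $gE$, so $fy \sim_g fx_i$. The same observation for the family $(fx_j)$ gives $\sum_j fx_j \sim_g fx_i$. Expansivity finishes the proof.
\end{proof}

A region surrounded by a wall of zeroes can be cut out.

\begin{lemma}\label{lem:cut}
Let $C \subseteq G$, and suppose $\tr(x)$ misses $C^{+3} \setminus C$. Then there is $y \in X$ with
\[ \supp y \subseteq (\supp x)^{+1}, \qquad \tr(y) \subseteq C^{+2}, \qquad \tr(x) \cap C \subseteq \tr(y)^{+1}, \]
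which is fixed by every $g \in G$ satisfying $gx = x$ and $gC = C$.
\end{lemma}

\begin{proof}
Let $y_t$ be the patch of the single pair $(C^{+2}, f^t x)$. For $g \in C^{+1}$ we have $fy_t \sim_g f^{t+1}x \sim_g y_{t+1}$. For $h \notin C$ and all $t$ we have $d_h(y_t,0) \leq 2\delta$. So for $g \notin C^{+1}$ we get $fy_t \sim_g 0$ and $d_g(y_{t+1},0) \leq 2\delta$. By expansivity $fy_t = y_{t+1}$. The point $y = y_0$ has the required properties by \eqref{eq:local}, \eqref{eq:transfer} and the uniqueness of patches.
\end{proof}

The following is the nested gluing argument of \cite{GuRi08,Sa12,SaTo18}, in the form we need.

\begin{lemma}\label{lem:nest}
Let $L \leq G$, and let $W \subseteq G$ be finite. There is an $L$-bounded set $A_0$ such that $\tr(y) \cap W = \emptyset$ for every mortal point $y$ whose support is $L$-bounded and disjoint from $A_0$.
\end{lemma}

\begin{proof}
Suppose not, and put $T_0 = 0$. We can then recursively choose points $y_n$ with $L$-bounded supports and times $t_n < T_n$ such that $\supp f^{t_n}y_n$ meets $W$, $f^{T_n}y_n = 0$, and $\supp y_n$ has distance at least $2T_{n-1}+5$ from $W$ and from all earlier supports. Note that $t_n > T_{n-1}$.

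For $m < n$ and any $t$, either $f^t y_m = 0$ or $t < T_{n-1}$. Hence $(f^t y_n)_n$ is separated for every $t$. By Lemma~\ref{lem:sum} and \eqref{eq:transfer}, the point $z = \sum_n y_n$ satisfies $\supp f^{t_n}z \cap W^{+1} \neq \emptyset$ for all $n$. This contradicts $f^t z \to 0$.
\end{proof}

\section{Plantings}\label{sec:plant}

Let $Q$ be a group, and let $D \subseteq Q$ be a finite symmetric set containing $1$. A set $P \subseteq Q$ is \emph{($D$-)sparse} if $a^{-1}b \notin D$ for all distinct $a,b \in P$. The sparse sets form a compact subspace $\Pi(Q,D)$ of $2^Q$, on which $Q$ acts by left translation.

\begin{definition}
Consider a system, subgroups $H \trianglelefteq K \leq G$, and $Q = K/H$. A \emph{planting of $Q$} is a continuous $K$-equivariant map $\sigma : \Pi(Q,D) \to X$, for some $D$, such that $\sigma(\emptyset) = 0$ and there is a finite $F \subseteq G$ with $\tr(\sigma P) \subseteq KF$ for all $P$. Its \emph{seed} is $\sigma(\{1\})$.

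A group is \emph{tame} if, in every system, every planting of a quotient $K/H$ isomorphic to it has a mortal seed.
\end{definition}

\begin{proposition}\label{prop:tame}
If the acting group $G$ of a system is tame, then there is $T \in \N$ such that $f^T x = 0$ for all homoclinic points $x$.
\end{proposition}

\begin{proof}
Let $p \neq 0$ have finite support $A$, and put $D = AE^4A^{-1}$. For sparse $P \subseteq G$ the family $(ap)_{a \in P}$ is separated, and we let $\sigma P$ be its sum. Uniqueness of patches shows that $\sigma$ is equivariant and $\sigma(\{1\}) = p$. If $P$ and $P'$ agree on a large enough finite set, then $d_g(\sigma P,\sigma P') \leq 2\delta$ on any prescribed finite set of $g$, so $\sigma$ is continuous. Thus $\sigma$ is a planting with $K = G$, $H = 1$ and $F = \{1\}$, and $p$ is mortal.

Let $A_0$ be the finite set given by Lemma~\ref{lem:nest} for $L = 1$ and $W = \{1\}$. Take $T$ from Lemma~\ref{lem:rare} for $A_0$ and $\theta = 1/2$. If $x$ has finite support, then for some $s < T$ the mortal point $f^s x$ has finite support disjoint from $A_0$. Hence $1 \notin \supp f^T x$. Applying this to all translates of $x$ gives $f^T x = 0$.
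\end{proof}

For the rest of the section, fix a planting $\sigma$ of $Q = K/H$, and let $Y$ be the set of all points $f^t \sigma P$. These points are fixed by $H$. Viewing $q \in Q$ as a coset, define its \emph{cell} $[q] = qF \subseteq G$, and write $[P] = \bigcup_{q \in P}[q]$. For $x \in Y$, put
\[ S(x) = \{ q \in Q \mid [q] \cap \supp x \neq \emptyset \}, \]
so that $\supp x \subseteq [S(x)]$. The condition $q \in S(f^t \sigma P)$ is open in $P$, and for fixed $q$ and $P$ it holds for only finitely many $t$.

By continuity at $\emptyset$, there is a finite $B \subseteq Q$ such that $P \cap B = \emptyset$ implies $1 \notin S(\sigma P)$. Let $U \subseteq Q$ be a finite symmetric set containing $1$, the set $B$, and the image of $K \cap FE^3F^{-1}$. Then
\begin{equation}\label{eq:cells}
[q]^{+3} \cap KF \subseteq [qU] \qquad\text{and}\qquad S(f^t\sigma P) \subseteq PU^{t+1},
\end{equation}
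where the second inclusion follows from the first by induction on $t$. We will also use the following fact. If $L \leq Q$ has preimage $\tilde L \leq K$ and $A_0 \subseteq G$ is $\tilde L$-bounded, then
\begin{equation}\label{eq:finite}
\{ q \in Q \mid [q] \cap A_0 \neq \emptyset \} \subseteq LA \quad\text{for some finite } A \subseteq Q.
\end{equation}
Indeed, if $A_0 \subseteq \tilde L F_0$ with $F_0$ finite, we can take for $A$ the image of $K \cap F_0F^{-1}$.

\begin{lemma}[Mines]\label{lem:mine}
For each finite $W \subseteq Q$ there are $\tau_0 \in \N$, a finite set $\Omega \subseteq Q$ and a sparse set $M$ with $MD \subseteq \Omega$, such that for all sparse $P$ and all $q \in Q$,
\[ P \cap q\Omega = qM \quad\Longrightarrow\quad S(f^t\sigma P) \cap qW = \emptyset \ \text{ for all } t \geq \tau_0 . \]
\end{lemma}

\begin{proof}
The closed sets $\{P \mid S(f^t\sigma P) \cap W = \emptyset \text{ for all } t \geq \tau\}$, $\tau \in \N$, cover $\Pi(Q,D)$. By the Baire category theorem, one of them contains a nonempty cylinder $\{P \mid P \cap \Omega = M\}$. Replacing $\Omega$ by $\Omega \cup MD$ can only shrink this cylinder. Now use equivariance.
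\end{proof}

If $P \cap q\Omega = qM$, we say that $P$ has a \emph{mine at $q$}. Suppose that the sets $m\Omega$ for $m \in \M$ are disjoint, and $P_0$ is a sparse set missing $\M\Omega$. Since $MD \subseteq \Omega$, the set $P_0 \cup \M M$ is sparse, and it has a mine at every $m \in \M$.

\begin{definition}
Let $L \leq Q$ and $\tau \in \N$. An \emph{$(L,\tau)$-enclosure} is a pair $(P,C)$ of subsets of $Q$, with $P$ sparse and $1 \in C$, such that
\begin{enumerate}
\item for some subgroup $L' \leq L$, both $P$ and $C$ are finite unions of cosets $L'q$,
\item $S(f^t\sigma P)$ misses $CU \setminus C$ for all $t \geq \tau$, and
\item $1 \in S(f^t\sigma P)$ for some $t \geq \tau$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:enclosure}
For all $L$ and $\tau$ there is a finite $A \subseteq Q$ such that every $(L,\tau)$-enclosure $(P,C)$ satisfies $P \cap LA \neq \emptyset$.
\end{lemma}

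\begin{proof}
Let $A_0$ be given by Lemma~\ref{lem:nest} for $\tilde L$ and $W = F^{+1}$. By \eqref{eq:finite}, there is a finite $A$ such that $[qU^{\tau+1}]^{+1}$ misses $A_0$ whenever $q \notin LA$. Suppose $(P,C)$ is an enclosure with $P \cap LA = \emptyset$, and put $x = f^\tau \sigma P$.

By condition 2 and \eqref{eq:cells}, the trail of $x$ misses $[C]^{+3} \setminus [C]$. Let $y$ be given by Lemma~\ref{lem:cut} for $x$ and $[C]$. It is mortal by condition 1 and Lemma~\ref{lem:bounded}, applied to the preimage of $L'$. Its support lies in $[PU^{\tau+1}]^{+1}$, which is $\tilde L$-bounded and disjoint from $A_0$. By condition 3 and $H$-invariance, $\tr(x)$ meets $F \subseteq [C]$, so $\tr(y)$ meets $F^{+1}$. This contradicts the choice of $A_0$.
\end{proof}

An immortal seed provides the signals that we will enclose.

\begin{lemma}\label{lem:signals}
Suppose the seed is not mortal. Then there is an infinite set $V \subseteq Q$, and for each $w \in V$ a time $t_w$ and a finite set $A_w \ni w$, such that $1 \in S(f^{t_w}\sigma P)$ for all sparse $P$ with $P \cap A_w = \{w\}$. For each $\tau$, only finitely many $w \in V$ have $t_w < \tau$.
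\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounded}, the set $\bigcup_t S(f^t\sigma\{1\})$ is infinite. Let $V$ be the set of its inverses. For $w \in V$, equivariance gives $t_w$ with $1 \in S(f^{t_w}\sigma\{w\})$, and openness gives $A_w$. Finally, $w^{-1} \in U^{t_w+1}$ by \eqref{eq:cells}.
\end{proof}

\begin{lemma}[Periodization]\label{lem:period}
Let $P \subseteq A \subseteq Q$ be finite sets with $P$ sparse. If a subgroup $L$ contains no nontrivial element of $PDP^{-1} \cup AP^{-1}$, then $LP$ is sparse and $LP \cap A = P$.
\end{lemma}

\begin{proof}
Let $\ell,\ell' \in L$ and $a,b \in P$. If $(\ell a)^{-1}\ell' b \in D$, then $\ell^{-1}\ell' \in PDP^{-1}$, so $\ell = \ell'$ and then $a = b$. If $\ell a \in A$, then $\ell \in AP^{-1}$, so $\ell = 1$.
\end{proof}

\section{The Case of Free Groups}

In this section $Q$ is free on a finite basis, $|\cdot|$ is the word length, and $B_r$ is the ball of radius $r$. The Schreier graph $L \backslash Q$ has an edge from $Lq$ to $Lqa$ for each basis element $a$.

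\begin{lemma}\label{lem:chain}
Let $V \subseteq Q$ be infinite and $r \in \N$. There is a subgroup $L \leq Q$ whose Schreier graph has the following properties.
\begin{enumerate}
\item No nontrivial element of $B_r$ fixes a vertex.
\item The vertices are partitioned into finite sets $\Lambda_i$, $i \in \Z$. Exactly one edge joins $\Lambda_i$ to $\Lambda_{i+1}$, and there are no other edges between different parts.
\item The image of $V$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
By K\H{o}nig's lemma there is an infinite reduced word $\xi$ such that each of its prefixes is a prefix of infinitely many elements of $V$. Some letter $a$, a basis element or an inverse, occurs infinitely often in $\xi$. Choose a factorization $\xi = u\,a\,u_0\,a\,u_1\,a \cdots$ and elements $w_i \in V$ with reduced forms
\[ w_i = u\,a\,u_0\,a \cdots u_{i-1}\,a\,v_i, \qquad |u_i| > \max(r,|v_i|) \qquad (i \geq 0). \]
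This can be done recursively, choosing $w_i$ before $u_i$. For $i < 0$ put $u_i = u_0$.

By residual finiteness, for each $i \in \Z$ there is a Cayley graph $\Gamma_i$ of a finite quotient of $Q$ with girth greater than $2|u_i|+4$. In it, reduced paths of length at most $|u_i|+2$ are geodesics. Pick a vertex $o_i$, and let $o_i' = o_iu_i$. Delete the $a$-edge from $o_ia^{-1}$ to $o_i$ and the $a$-edge from $o_i'$ to $o_i'a$. Add an $a$-edge from $o_ia^{-1}$ to $o_i'a$, and an $a$-edge from $o_i'$ to $o_{i+1}$. In the resulting graph, every vertex has one incoming and one outgoing edge of each label, so $Q$ acts on it from the right.

The word $au_ia$ is reduced, so the path labeled $u_i$ from $o_i$ survives the deletions. So does the path labeled $v_i$ from $o_i$ when $i \geq 0$, as it is shorter than $u_i$ and does not begin with $a^{-1}$. Let $L$ be the stabilizer of the vertex $o_0(ua)^{-1}$. The component of this vertex is $L \backslash Q$, and it contains every $o_i$ and $o_i'$. Let $\Lambda_i$ be its intersection with the vertex set of $\Gamma_i$. Property 2 holds by construction, and property 3 holds because $Lw_i = o_iv_i \in \Lambda_i$.

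The edges between different parts are bridges, so each cycle lies in one $\Lambda_i$. It is either a cycle of $\Gamma_i$, or it uses the new edge, whose endpoints have distance $|u_i|+2$ in $\Gamma_i$. In both cases its length exceeds $r$. This gives property 1.
\end{proof}

\begin{theorem}\label{thm:free}
Finitely generated free groups are tame.
\end{theorem}

\begin{proof}
Let $\sigma$ be a planting of $Q$ with an immortal seed, and take $V$ from Lemma~\ref{lem:signals}. Choose $\rho$ with $U \subseteq B_\rho$. Take $\tau_0$, $\Omega$ and $M$ from Lemma~\ref{lem:mine} for $W = B_\rho$, and choose $R$ with $\Omega \subseteq B_R$. Let $L$ be given by Lemma~\ref{lem:chain} for $V$ and $r = 2R$, and let $A$ be given by Lemma~\ref{lem:enclosure} for $L$ and $\tau_0$. Since $V \setminus LA$ is infinite, it contains some $w$ with $t_w \geq \tau_0$.

Choose $k \geq R$ so that the image of $A \cup A_w \cup \{1\}$ lies in $\bigcup_{|i| \leq k-R}\Lambda_i$. Let $C \subseteq Q$ be the preimage of $\bigcup_{|i| \leq k}\Lambda_i$. Exactly two edges leave this finite set of vertices. Let $\M \subseteq Q$ be the preimage of their two outer endpoints. Then $CU \setminus C \subseteq \M B_\rho$, and $\M\Omega$ misses $L(A \cup A_w)$. Distinct elements of $\M$ have distance greater than $2R$: this follows from property 1 if they have the same image, and from $k \geq R$ if not.

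By residual finiteness and Lemma~\ref{lem:period}, there is a finite-index subgroup $L' \leq L$ such that $L'w$ is sparse and $L'w \cap A_w = \{w\}$. The set $P = L'w \cup \M M$ is sparse and has a mine at each point of $\M$. Thus $S(f^t\sigma P)$ misses $CU \setminus C$ for $t \geq \tau_0$. Since $P \cap A_w = \{w\}$, we have $1 \in S(f^{t_w}\sigma P)$. Both $P$ and $C$ are finite unions of cosets of $L'$. So $(P,C)$ is an $(L,\tau_0)$-enclosure with $P \cap LA = \emptyset$, a contradiction.
\end{proof}

\section{Groups of Subexponential Growth}

We build the walls in an abstract setting, which also covers the graphs of Section~\ref{sec:graphs}. Let $\Gamma$ be a graph with balls $B_r(v)$. Assume that $\gamma(r) = \sup_v |B_r(v)|$ is finite and $\log\gamma(r) = o(r)$. Let $Y$ be a set with an element $0$ and a map $f : Y \to Y$ fixing $0$. For each vertex $v$, let $\approx_v$ be a reflexive symmetric relation on $Y$, and write $S(x) = \{v \mid x \not\approx_v 0\}$. We assume the following.
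\begin{itemize}
\item[(L1)] If for each $w \in B_1(v)$ there is $z \in Y$ with $x \approx_w z \approx_w y$, then $x \approx_v y$ and $fx \approx_v fy$.
\item[(L2)] There are a finite set $\Sigma$ and maps $c_v : Y \to \Sigma$ such that $c_v(x) = c_v(y)$ implies $x \approx_v y$.
\item[(L3)] For each $\theta > 0$ there is $T \geq 1$ such that, for all $x$ and $v$, we have $v \in S(f^t x)$ for at most $\theta T$ integers $t \in [0,T)$.
\end{itemize}
Two consequences of (L1) will be used. Each $v \in S(fx)$ has a \emph{parent}, that is, a vertex in $B_1(v) \cap S(x)$. Also,
\begin{equation}\label{eq:transfer2}
v \in S(x) \ \text{ and } \ x \approx y \text{ on } B_1(v) \quad\Longrightarrow\quad B_1(v) \cap S(y) \neq \emptyset .
\end{equation}

\begin{proposition}\label{prop:wall}
For every $b \in \N$ there are $J \in \N$ and a set $\M$ of vertices with pairwise distances greater than $b$ such that the following holds. If $x \in Y$, $t \geq J$ and $v \in S(f^t x)$, then $B_1(m)$ meets $S(f^s x)$ for some $m \in \M \cap B_{2J}(v)$ and some $s \in [t-J,t]$.
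\end{proposition}

We prove this in three steps.

\subsection{Clusters and Their Codes}

A \emph{cone} is a triple $(x,v,j)$ with $v \in S(f^j x)$. Its \emph{region} is
\[ \mathcal{C} = \{ (w,s) \mid 0 \leq s \leq j,\ w \in B_{2(j-s)}(v) \}. \]
A pair $(w,s) \in \mathcal{C}$ is \emph{active} if $w \in S(f^s x)$. Two active pairs are \emph{linked} if their vertices have distance at most $4$ and their times differ by at most $1$. The \emph{cluster} $\K$ of the cone is the connected component of $(v,j)$ under links. The \emph{shape} $\Phi$ is the projection of $\K$ to $\Gamma$, and the \emph{base} is $Z = \{w \mid (w,0) \in \K\}$. The \emph{code} of the cone consists of $v$, $j$, $Z$, and the symbols $c_w(x)$ for all $w$ within distance $1$ of $Z$.

\begin{lemma}\label{lem:code}
Suppose the cones $(x,v,j)$ and $(x',v,j)$ have the same code, and let $\K$ and $\K'$ be their clusters. Then $B_1(w)$ meets $S(f^s x)$ for every $(w,s) \in \K'$.
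\end{lemma}

\begin{proof}
Write $x_s = f^s x$ and $x_s' = f^s x'$. We prove the following for all $(w,s) \in \K$ by induction on $s$, together with the same statements with the two cones exchanged.
\begin{itemize}
\item[(i)] $x_s \approx x_s'$ on $B_1(w)$.
\item[(ii)] If $w' \in B_1(w) \cap S(x_s')$ and $(w',s) \in \mathcal{C}$, then $(w',s) \in \K'$.
\end{itemize}
The lemma follows from (i), with the cones exchanged, and \eqref{eq:transfer2}. For $s = 0$, (i) holds by (L2), and (ii) holds because $(w,0) \in \K'$.

Let $(w,s+1) \in \K$, and note that $B_2(w) \times \{s\} \subseteq \mathcal{C}$. Take a parent $u \in B_1(w) \cap S(x_s)$, so that $(u,s) \in \K$. By (i) and \eqref{eq:transfer2} there is $u' \in B_1(u) \cap S(x_s')$, and $(u',s) \in \K'$ by (ii). Since $u' \in B_2(w)$, any pair $(w',s+1)$ as in (ii) is linked to $(u',s)$. This proves (ii) for $(w,s+1)$.

For (i), let $h \in B_2(w)$. If $h \in S(x_s)$, then $(h,s)$ is linked to $(w,s+1)$ and lies in $\K$. If $h \in S(x_s')$, then $(h,s)$ is linked to $(u',s)$ in the second cone and lies in $\K'$. In both cases $x_s \approx_h x_s'$ by induction. In the remaining case $x_s \approx_h 0 \approx_h x_s'$. Now (L1) gives $x_{s+1} \approx x_{s+1}'$ on $B_1(w)$.
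\end{proof}

\subsection{A Small Family of Shapes}

\begin{lemma}\label{lem:shapes}
For all $\epsilon > 0$ and $n_0 \geq 1$ there are $J \in \N$ and a family $\F$ of finite vertex sets, each of size at least $n_0$, with the following properties.
\begin{enumerate}
\item For every $n$, each vertex lies in at most $e^{\epsilon n}$ members of $\F$ of size $n$.
\item If $t \geq J$ and $v \in S(f^t x)$, then there is $\Phi \in \F$ with $\Phi \subseteq B_{2J}(v)$ such that, for each $w \in \Phi$, the ball $B_1(w)$ meets $S(f^s x)$ for some $s \in [t-J,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose constants in the following order. Take $\ell \geq 1$ with $\gamma(4\ell)^{2/\ell} \leq e^{\epsilon/3}$, and put $\beta = 3\gamma(4\ell)$. Take $0 < \theta < 1$ with
\[ \bigl( (e\beta/\theta)\,|\Sigma|^{\gamma(1)} \bigr)^{\theta} \leq e^{\epsilon/3}. \]
Let $T$ be given by (L3) for $\theta/2$. Increase $n_0$ so that $\beta n T(1+\log_2 n) \leq e^{\epsilon n/3}$ for all $n \geq n_0$. Let $j_0$ be the time given by (L3) for $1/n_0$. Finally, take $I$ with $2^I > \gamma(2(j_0+IT))$, and put $J = j_0+IT$.

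Call a cone $(x,v,j)$ \emph{admissible} if its shape has a size $n$ such that
\[ n \geq n_0, \qquad |Z| \leq \theta n, \qquad j_0 < j \leq j_0 + T(1+\log_2 n). \]
For each code of an admissible cone, select one admissible cone with that code. Let $\F$ consist of the shapes of the selected cones.

For property 1, consider a selected cone whose shape $\Phi$ has size $n$ and contains a given vertex $z$. The shape is connected by steps of length at most $4$, so a walk of $2n$ such steps starting at $z$ visits all of it. Record the position after every $\ell$ steps, including the start. There are at most $\gamma(4\ell)^{2n/\ell}$ possible records. The balls of radius $4\ell$ around the recorded positions cover $\Phi$, and their union has at most $\beta n$ vertices. Given the record, there are thus at most $\beta n$ choices for $v$, and at most
\[ \sum_{i \leq \theta n}\binom{\beta n}{i} \leq (e\beta/\theta)^{\theta n} \]
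choices for $Z$. There are at most $|\Sigma|^{\gamma(1)\theta n}$ choices for the symbols, and at most $T(1+\log_2 n)$ for $j$. So at most $e^{\epsilon n}$ codes arise, and each contributes one shape.

For property 2, let $\Phi_j$ and $Z_j$ be the shape and base of the cone $(f^{t-j}x,v,j)$, for $j \leq J$. The sets $\Phi_j \subseteq B_{2j}(v)$ increase with $j$. Following parents from $v$, we see that $\Phi_{j_0}$ meets $S(f^s x)$ at each of the $j_0$ times $s \in [t-j_0,t)$. A single vertex accounts for at most $j_0/n_0$ of these times, so $|\Phi_{j_0}| \geq n_0$.

Since $|\Phi_J| < 2^I$, there is a least $i < I$ such that $h = j_0+iT$ satisfies $|\Phi_{h+T}| \leq 2|\Phi_h|$. By minimality, $2^i \leq |\Phi_h|$. For $h < j \leq h+T$ we have $Z_j \subseteq \Phi_{h+T} \cap S(f^{t-j}x)$, so the choice of $T$ gives
\[ \sum_{j=h+1}^{h+T} |Z_j| \leq \frac{\theta T}{2}\,|\Phi_{h+T}| \leq \theta T\,|\Phi_h| . \]
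Hence some $j$ in this range has $|Z_j| \leq \theta|\Phi_j|$. It also satisfies $j \leq j_0+T(1+\log_2|\Phi_j|)$, so the cone $(f^{t-j}x,v,j)$ is admissible. The selected cone with the same code has a shape $\Phi \subseteq B_{2J}(v)$, which is as required by Lemma~\ref{lem:code}.
\end{proof}

\subsection{Placing the Mines}

We use the Lov\'asz local lemma \cite[Lemma~5.1.1]{AlSp} in the following form. Consider finitely many events in a product probability space, each determined by a set of coordinates, and call two events neighbors if these sets intersect. Suppose that there are $\alpha_i \in (0,1)$ such that the $i$th event has probability at most $\alpha_i\prod_j(1-\alpha_j)$, where $j$ ranges over its neighbors. Then with positive probability none of the events occurs.

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
Put $c = 2^{-\gamma(b)}/\gamma(2b)$. Choose $n_0$ so that $e^{-cn_0/2} \leq 1/2$ and $\gamma(2b)\sum_{n \geq n_0}e^{-cn/4} \leq c/4$. Take $J$ and $\F$ from Lemma~\ref{lem:shapes} for $\epsilon = c/4$ and $n_0$. It suffices to find a set $\M$ with pairwise distances greater than $b$ that meets every member of $\F$.

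Mark the vertices independently with probability $1/2$, and let $\M$ consist of those $v$ that are the only marked vertex in $B_b(v)$. A set $\Phi \in \F$ contains at least $|\Phi|/\gamma(2b)$ vertices with disjoint $b$-balls. Therefore the event $\Phi \cap \M = \emptyset$ has probability at most $e^{-c|\Phi|}$.

Put $\alpha_\Phi = e^{-c|\Phi|/2}$. The neighbors $\Phi'$ of $\Phi$ meet its $2b$-neighborhood, so
\[ \sum_{\Phi'}\alpha_{\Phi'} \leq \gamma(2b)\,|\Phi|\sum_{n \geq n_0}e^{cn/4}e^{-cn/2} \leq c|\Phi|/4 . \]
As $1-\alpha \geq e^{-2\alpha}$ for $0 \leq \alpha \leq 1/2$, we get $\alpha_\Phi\prod_{\Phi'}(1-\alpha_{\Phi'}) \geq e^{-c|\Phi|}$. By the local lemma, any finite number of the events can be avoided together. The events are clopen, so by compactness all of them can.
\end{proof}

\begin{theorem}\label{thm:subexp}
Every group in $\Scl$ is tame.
\end{theorem}

\begin{proof}
Let $\sigma$ be a planting of $Q \in \Scl$, with the notation of Section~\ref{sec:plant}. Enlarge $U$ so that it generates $Q$, and let $\Gamma$ be the Cayley graph in which $B_1(q) = qU$. For $x,y \in Y$, write $x \approx_q y$ if $x \sim y$ on $[q]$.

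We check the three assumptions. Under the hypothesis of (L1) at $q$, every $h \in [q]^{+1}$ satisfies $d_h(x,y) \leq 2\delta$: by \eqref{eq:cells} it lies in $[qU]$ or outside $KF$, and in the latter case $x \sim_h 0 \sim_h y$. So (L1) follows from \eqref{eq:local}. For (L2), partition $X$ into finitely many sets of diameter at most $\delta$, and fix a representative $k \in K$ of each $q$. Let $c_q(x)$ list the parts containing $(kg)^{-1}x$ for $g \in F$. This suffices because the points of $Y$ are fixed by $H$. For the same reason, (L3) follows from Lemma~\ref{lem:rare} applied to the set $F$ and the point $k^{-1}x$.

Take $\tau_0$, $\Omega$ and $M$ from Lemma~\ref{lem:mine} for $W = U$, and choose $R$ with $\Omega \subseteq B_R(1)$. Take $J$ and $\M$ from Proposition~\ref{prop:wall} for $b = 2R$, and put $\tau = \tau_0+J$. Let $A$ be given by Lemma~\ref{lem:enclosure} for the trivial subgroup and $\tau$.

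Suppose the seed is immortal. By Lemma~\ref{lem:signals}, there is $w \in V \setminus A$ with $t_w \geq \tau$. Let $C = B_r(1)$, where $r$ is so large that $A \cup A_w \subseteq B_{r-2J-R}(1)$. Let $\M'$ be the finite set of points of $\M$ within distance $2J$ of $CU \setminus C$. Then $\M'\Omega$ misses $A \cup A_w$, so $P = \{w\} \cup \M'M$ is sparse, has a mine at each point of $\M'$, and satisfies $1 \in S(f^{t_w}\sigma P)$.

If $S(f^t\sigma P)$ met $CU \setminus C$ for some $t \geq \tau$, then by Proposition~\ref{prop:wall} the set $S(f^s\sigma P)$ would meet $mU$ for some $m \in \M'$ and $s \geq \tau_0$. The mine at $m$ forbids this. So $(P,C)$ is an enclosure with $P \cap A = \emptyset$, a contradiction.
\end{proof}

\section{Local Properties and Group Extensions}

\begin{lemma}\label{lem:locally}
A group is tame if all its finitely generated subgroups are.
\end{lemma}

\begin{proof}
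Let $\sigma$ be a planting of $Q$, and put $Q_0 = \langle U \rangle$. By \eqref{eq:cells}, for sparse $P \subseteq Q_0$ the trail of $\sigma P$ lies in $[Q_0]$. So the restriction of $\sigma$ to subsets of $Q_0$ is a planting of $Q_0$, and it has the same seed.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $Q_1 \trianglelefteq Q$ be a tame normal subgroup. Suppose that each finite subset of $Q \setminus \{1\}$ is disjoint from some $N \trianglelefteq Q$ such that $N \leq Q_1$ and $Q/N$ is tame. Then $Q$ is tame.
\end{proposition}

\begin{proof}
Let $\sigma$ be a planting of $Q = K/H$, and let $K_1 \leq K$ be the preimage of $Q_1$. Take $A_0$ from Lemma~\ref{lem:nest} for $L = K_1$ and $W = F$. By \eqref{eq:finite}, there is a finite $A \subseteq Q$ such that $[qU]$ misses $A_0$ whenever $q \notin Q_1A$. We claim that
\[ S(f^t\sigma P) \subseteq Q_1A^{-1} \quad\text{for all } t \text{ and all sparse } P \subseteq Q_1 . \]
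The claim shows that the trails of these points $\sigma P$ lie in a common $K_1$-bounded set. Then $\sigma$ restricts to a planting of $Q_1$, and its seed is mortal.

Suppose that $P \subseteq Q_1$ and $q \in S(f^t\sigma P)$, with $q^{-1} \notin Q_1A$. By openness we may assume $P$ is finite. The set $P' = q^{-1}P$ lies in $Q_1q^{-1}$ and satisfies $1 \in S(f^t\sigma P')$. By openness, Lemma~\ref{lem:period} and the hypothesis, there is $N \trianglelefteq Q$ such that $N \leq Q_1$, the group $Q/N$ is tame, the set $NP'$ is sparse, and $y = \sigma(NP')$ satisfies $1 \in S(f^t y)$.

We show that $y$ is the seed of a planting of $Q/N$. Let $D'$ be the image of $P'DP'^{-1}$ in $Q/N$. Let $Z \subseteq Q/N$ be $D'$-sparse, with preimage $\tilde Z \subseteq Q$. If $z,z' \in \tilde Z$ and $a,b \in P'$ satisfy $(za)^{-1}z'b \in D$, then $z^{-1}z' \in P'DP'^{-1}$, so $zN = z'N$. Then $za$ and $z'b$ both lie in the sparse set $zNP'$, and they are equal. Thus $\tilde ZP'$ is $D$-sparse. The map $Z \mapsto \sigma(\tilde ZP')$ is continuous and $K$-equivariant, sends $\emptyset$ to $0$, and has all its trails in $KF$. It is therefore a planting of $Q/N$ with seed $y$.

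It follows that $y$ is mortal. Its support lies in $[Q_1q^{-1}U]$, which is $K_1$-bounded and disjoint from $A_0$, while its trail meets $F$. This contradicts the choice of $A_0$ and proves the claim.
\end{proof}

\begin{corollary}\label{cor:product}
If $Q'$ is free and $Q'' \in \Scl$, then every finitely generated subgroup $Q \leq Q' \times Q''$ is tame.
\end{corollary}

\begin{proof}
The normal subgroup $Q_1 = Q \cap Q'$ is free, so it is tame by Theorem~\ref{thm:free} and Lemma~\ref{lem:locally}. A finite set of nontrivial elements of $Q$ is disjoint from some finite-index normal subgroup $N'$ of $Q'$. Put $N = Q \cap N'$. Then $Q/N$ embeds in $(Q'/N') \times Q''$, so it is tame by Theorem~\ref{thm:subexp}. Now apply Proposition~\ref{prop:ext}.
\end{proof}

\section{The Class of Nil-Rigid Groups}

\begin{theorem}\label{thm:main}
Let $G \in \Ecl$ be a group whose finitely generated subgroups are residually $\Scl$. Then $G$ is tame. Consequently, in every system with acting group $G$, some iterate of $f$ sends all homoclinic points to $0$, and $G$ is nil-rigid.
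\end{theorem}

\begin{proof}
Let $\Tcl$ be the class of groups in which every finitely generated residually $\Scl$ subgroup is tame. It contains the trivial group and is closed under directed unions. Call a group $C$ \emph{good} if $G \in \Tcl$ holds whenever $G$ has a normal subgroup $G_1 \in \Tcl$ such that $G/G_1$ embeds in $C$.

We first show that $C$ is good if it is free or belongs to $\Scl$. Let $G$ and $G_1$ be as above, and let $Q \leq G$ be finitely generated and residually $\Scl$. The finitely generated subgroups of $Q_1 = Q \cap G_1$ are residually $\Scl$ and lie in $G_1$, so $Q_1$ is tame by Lemma~\ref{lem:locally}. The class $\Scl$ is closed under finite products and finitely generated subgroups. Hence any finite subset of $Q \setminus \{1\}$ is disjoint from some $N_0 \trianglelefteq Q$ with $Q/N_0 \in \Scl$. For $N = N_0 \cap Q_1$, the group $Q/N$ embeds in $C \times (Q/N_0)$. It is tame by Corollary~\ref{cor:product} or Theorem~\ref{thm:subexp}. So $Q$ is tame by Proposition~\ref{prop:ext}.

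The rest is a standard argument for elementary classes of groups (compare \cite{Os02}). Subgroups of good groups are clearly good. Directed unions of good groups are good because $\Tcl$ is closed under directed unions. Suppose that $C_1 \trianglelefteq C$ and $C/C_1$ are good, and that $G/G_1$ embeds in $C$ with $G_1 \in \Tcl$. Then the preimage $G_2 \trianglelefteq G$ of $C_1$ is in $\Tcl$. Since $G/G_2$ embeds in $C/C_1$, so is $G$. Thus $C$ is good.

All groups in $\Ecl$ are therefore good, and taking $G_1 = 1$ gives $\Ecl \subseteq \Tcl$. By Lemma~\ref{lem:locally}, a group $G$ as in the statement is tame. The remaining assertions follow from Proposition~\ref{prop:tame} and the continuity of $f$.
\end{proof}

\begin{corollary}
The following groups are nil-rigid.
\begin{enumerate}
\item Groups whose finitely generated subgroups have subexponential growth, such as the Grigorchuk groups \cite{Gr84}.
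\item Locally residually finite elementary amenable groups.
\item Residually finite virtually poly-free groups. These include virtually free groups, surface groups and braid groups.
\item Groups with a finite-index subgroup that embeds in a finitely generated right-angled Artin group. These include finitely generated Coxeter groups \cite{HaWi10} and fundamental groups of closed hyperbolic $3$-manifolds \cite{Ag13}.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case is immediate. Elementary amenable groups are obtained from finite and abelian groups by extensions and directed unions \cite{Ch80}, so they lie in $\Ecl$. Groups with a finite subnormal series with free factors, the poly-free groups, lie in $\Ecl$, and so do their finite-index overgroups. Finitely generated right-angled Artin groups are poly-free \cite{HeSu07} and residually finite. Both properties pass to subgroups, so the fourth case is contained in the third.
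\end{proof}

The groups in the main theorem of \cite{SaTo18} all fall under the second item. Our walls need either subexponential growth or a Schreier graph with very small cuts, and Proposition~\ref{prop:ext} needs many normal subgroups. The following special cases of the questions in \cite{SaTo18} lie beyond these arguments.

\begin{question}
Is $SL_3(\Z)$ nil-rigid? Is every solvable group nil-rigid, without a residual hypothesis?
\end{question}

\section{Graphs of Subexponential Growth}\label{sec:graphs}

When vertex stabilizers are infinite, the action of $G$ on the colorings of a graph need not be $0$-gluing. Proposition~\ref{prop:wall} still applies, since it only involves the graph.

\begin{theorem}\label{thm:graphs}
Let $G$ act transitively by automorphisms on a connected locally finite graph $\Gamma$ of subexponential growth, and let $\Sigma \ni 0$ be finite. Let $f : \Sigma^\Gamma \to \Sigma^\Gamma$ be continuous and $G$-equivariant, with $f^t x \to 0^\Gamma$ for all $x$. Then $f$ is nilpotent.
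\end{theorem}

\begin{proof}
By continuity $f$ fixes $0^\Gamma$. By continuity and transitivity it has a finite radius, and after replacing $\Gamma$ by a power we may assume the radius is $1$. Let $\sim_v$ and $\approx_v$ both mean equality at the vertex $v$, and let sums be superpositions. Lemma~\ref{lem:rare}, and Lemma~\ref{lem:nest} for the trivial subgroup, then hold with the same proofs. By transitivity, (L1)--(L3) hold for $Y = \Sigma^\Gamma$. Fix a vertex $o$, and let $A_0$ be the finite set given by Lemma~\ref{lem:nest} for $W = \{o\}$.

As in Lemma~\ref{lem:mine}, there are $\tau_0$, $R$ and a pattern on $B_R(o)$ whose presence forces $B_1(o)$ to be zero from time $\tau_0$ on. By transitivity there is such a mine on $B_R(m)$ for every vertex $m$. Take $J$ and $\M$ from Proposition~\ref{prop:wall} for $b = 2R$, and put $\tau = \tau_0+J$.

Suppose $f$ is not nilpotent. By transitivity, for every $t$ there is $x$ with $(f^t x)_o \neq 0$. Take $t$ large and use Lemma~\ref{lem:rare} to replace $x$ by one of a bounded number of its iterates. In this way we find $x$ and $t \geq \tau$ such that $(f^t x)_o \neq 0$ and $x$ vanishes on the $\tau$-neighborhood of $A_0$.

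Let $x'$ agree with $x$ on $B_t(o)$, carry a mine at each $m \in \M$ within distance $2J$ of $B_{r+2}(o) \setminus B_r(o)$, and vanish elsewhere. Here $r$ is so large that these mines avoid $B_t(o)$ and the $\tau$-neighborhood of $A_0$. By Proposition~\ref{prop:wall}, the orbit of $x'$ vanishes on $B_{r+2}(o) \setminus B_r(o)$ from time $\tau$ on.

Let $y$ equal $f^\tau x'$ on $B_r(o)$ and vanish elsewhere. By induction on $s$, the configuration $f^s y$ equals $f^{\tau+s}x'$ on $B_r(o)$ and vanishes elsewhere. So $y$ is mortal, its support is finite and misses $A_0$, and $(f^{t-\tau}y)_o \neq 0$. This contradicts the choice of $A_0$.
\end{proof}

\end{document}
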